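\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\title{A short proof of the winning criteria for the mis\`ere box game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Krivelevich and Naor showed that a divisibility condition
decides the strict $(p,q)$ Avoider-Enforcer game on sufficiently many
disjoint boxes of size $k$. We give short proofs of their criteria for
both players, in full generality. In each proof the winner stays out
of a set whose cardinality forces his opponent to enter it first. The
argument shows that Enforcer needs only $(q+1)^k$ boxes, and it also
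gives their criterion for Enforcer under the monotone rules.
\end{abstract}

\section{Introduction}

An Avoider-Enforcer game is specified by a finite \emph{board} $X$, a
family $\cF\subseteq 2^X$, a pair $(p,q)$ of positive integers and the
choice of a first player. The players take turns until the board is
exhausted. Under the \emph{strict} rules a move of Avoider consists of
claiming exactly $p$ unclaimed elements, and a move of Enforcer of
claiming exactly $q$. Under the \emph{monotone} rules of Hefetz,
Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}, these numbers are
only lower bounds. In either version, a player who finds too few
elements takes all that remain. Enforcer wins if Avoider ends up
owning a whole member of $\cF$, and Avoider wins otherwise.

The most basic case is the one in which the members of $\cF$, called
\emph{boxes}, partition the board. This is the mis\`ere form of the
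box game of Chv\'atal and Erd\H{o}s \cite{CE}, and it was analyzed by
Ferber, Krivelevich and Naor \cite{FKN}. Following them, we write
$mBox(b_1,\ldots,b_n,(p,q))$ for the strict game on boxes of sizes
$1\le b_1\le\ldots\le b_n$, and $mBox(n\times k,(p,q))$ when all the
sizes equal $k$. Their main result consists of the next two theorems.

\begin{theorem}[{\cite[Theorem 1.2]{FKN}}]\label{thm:A}
Suppose that $\gcd(p+q,k)>p$ for some positive integer $k\le b_1$.
Then Avoider wins $mBox(b_1,\ldots,b_n,(p,q))$, whoever starts.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{FKN}}]\label{thm:E}
Suppose that the positive integers $p,q,k$ satisfy
\begin{equation}\label{eq:gcd}
\gcd(p+q,\ell)\le p\qquad\text{for all }1\le\ell\le k.
\end{equation}
Then there is an $N=N(p,q,k)$ such that Enforcer wins
$mBox(b_1,\ldots,b_n,(p,q))$, whoever starts, whenever $n\ge N$ and
$b_N\le k$.
\end{theorem}

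If \eqref{eq:gcd} fails at some $\ell$, then Theorem~\ref{thm:A}, with
$\ell$ in place of $k$, applies to boxes of size $k$. The two theorems
therefore settle the uniform game with many boxes.

\begin{corollary}[{\cite[Corollary 1.4]{FKN}}]
For $n$ sufficiently large in terms of $p,q,k$, and for either choice
of the first player, Enforcer wins $mBox(n\times k,(p,q))$ if and only
if \eqref{eq:gcd} holds.
\end{corollary}

Our purpose is to give simpler proofs of both theorems. For Enforcer
we prove a more general statement.

\begin{theorem}\label{thm:W}
Let $\cF\subseteq 2^X$ contain a family $\cM$ of pairwise disjoint
sets, each of size at most $k$, such that
\begin{equation}\label{eq:weight}
\sum_{B\in\cM}(q+1)^{-|B|}\ge 1.
\end{equation}
If \eqref{eq:gcd} holds, then Enforcer wins the strict $(p,q)$ game
$\cF$, whoever starts.
\end{theorem}

Theorem~\ref{thm:E} follows, with $N=(q+1)^k$, by letting $\cM$
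consist of the $N$ smallest boxes. The same strategy works under the
monotone rules, where no arithmetic assumption is needed.

\begin{theorem}\label{thm:M}
If $\cF$ contains a family $\cM$ of pairwise disjoint sets satisfying
\eqref{eq:weight}, then Enforcer wins the monotone $(p,q)$ game $\cF$,
whoever starts.
\end{theorem}

By the inequality of arithmetic and geometric means, any $(q+1)^k$
boxes of average size at most $k$ satisfy \eqref{eq:weight}. Thus
Theorem~\ref{thm:M} contains \cite[Theorem 1.7]{FKN}.

The only earlier proofs of Theorems~\ref{thm:A} and~\ref{thm:E} that
we know of are the original ones. There, Avoider's win rests on a
lemma about the uniform game, an induction on the number of boxes in
an almost uniform game, and a two-stage reduction to that game.
Enforcer's win rests on a lemma bounding runs of harmless moves of
Avoider, followed by an induction on $k$ with a strengthened
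hypothesis and separate estimates for $k\le p$ and $k>p$. Here Avoider
just maintains one congruence. Enforcer repeatedly gives up at most
$q$ boxes in order to force one step of Avoider into the remaining
ones, and a geometric series shows that he never runs out of boxes.

Several ingredients come from earlier work. The arithmetic behind the
two gcd conditions is that of \cite[Lemmas 2.1, 2.2 and 2.4]{FKN}. The
configuration with one short box, and the idea that Enforcer should
sacrifice the largest boxes, are also from \cite{FKN}.
Observation~\ref{obs} below is familiar as a way of forcing the last
step of Avoider; see \cite[Fact 2.1]{BBGT} and \cite[Section 2]{GGP}.
We use it throughout the game, and for both players. Exponential
weights go back to Erd\H{o}s and Selfridge \cite{ES}, and
\eqref{eq:weight} has the form of Spencer's criterion for the tenure
game \cite{S}. The number $(q+1)^k$ also occurs in the Waiter-Client
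box game \cite[Section 8]{KMN}, where the rules themselves allow $q$
boxes to be traded for one step.

After fixing notation, we prove Theorems~\ref{thm:A} and~\ref{thm:W}
in Section~\ref{sec:strict}, and Theorem~\ref{thm:M} in
Section~\ref{sec:monotone}. None of the cited results is used in the
proofs. Section~\ref{sec:remarks} compares the values of $N$.

\subsection{Notation}

A \emph{step} is the claiming of a single element. The \emph{size} of
a box at a given moment is the number of its unclaimed elements. A box
is \emph{dangerous} if Enforcer owns none of its elements. In contrast
to \cite{FKN}, we allow a dangerous box to have size $0$. Thus Avoider
loses exactly when a dangerous box of size $0$ appears. In
Theorems~\ref{thm:W} and~\ref{thm:M}, the boxes are the members of
$\cM$.

\section{The strict rules}\label{sec:strict}

In a strict game the number of unclaimed elements determines whose
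step it is. Put $a=|X|-p$ if Avoider starts and $a=|X|$ if Enforcer
starts, and let
\[
A=\{a+1,\ldots,a+p\}+(p+q)\mathbb Z .
\]
The step made when exactly $t$ elements are unclaimed belongs to
Avoider if $t\in A$, and to Enforcer if $t\notin A$.

\begin{observation}\label{obs}
Let $R$ be a set of elements which are unclaimed just before some
step. If the step is Avoider's and $|R|\notin A$, or if it is
Enforcer's and $|R|\in A$, then it can be made outside $R$.
\end{observation}

Indeed, in both cases the number of unclaimed elements differs from
$|R|$.

\subsection{Avoider's win}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $d=\gcd(p+q,k)$, so that $p<d\le b_1$, and choose $1\le r\le d$
with $r\equiv a\pmod d$. Since $d$ divides $p+q$, every member of $A$
is congruent modulo $d$ to one of $r+1,\ldots,r+p$. As $p<d$, no
member of $A$ is congruent to $r$ modulo $d$.

\medskip\noindent\textbf{Avoider's strategy:}
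Avoider reserves $r$ elements in one box, called \emph{special}, and
$d$ elements in every other box. He claims only unreserved elements.
Whenever Enforcer makes a step in a dangerous box, Avoider cancels the
reservation in that box. If it was the special box and dangerous boxes
remain, he declares one of them special and shrinks its reservation
from $d$ elements to $r$.
\medskip

As long as there is a dangerous box, the number of reserved elements
is congruent to $r$ modulo $d$, and so is not in $A$. By
Observation~\ref{obs}, Avoider has an unreserved element to claim at
each of his steps. Every dangerous box contains a reserved, and hence
unclaimed, element. So no dangerous box ever has size $0$, and Avoider
wins.
\end{proof}

\subsection{Enforcer's win}

Condition \eqref{eq:gcd} enters only through the following lemma.

\begin{lemma}\label{lem}
If $\gcd(p+q,\ell)\le p$, then for every integer $T$ there is a
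$j\in\{0,\ldots,q\}$ such that $T-j\ell\in A$.
\end{lemma}

\begin{proof}
Let $g=\gcd(p+q,\ell)$. Modulo $p+q$, the sequence
$T,T-\ell,T-2\ell,\ldots$ cycles through all the residues congruent to
$T$ modulo $g$, visiting each once per period. Since $g\le p$, these
include one of $a+1,\ldots,a+p$. Hence the sequence reaches $A$ before
it repeats a residue, and only $q$ residues lie outside $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Enforcer keeps a list $\cL$ of dangerous boxes, initially $\cM$.
Deleting a box from the list is only bookkeeping, and involves no step
of the game.

\medskip\noindent\textbf{Enforcer's strategy:}
Enforcer proceeds in stages, which may begin and end in the middle of
a move. As long as $\cL$ contains a box of positive size, he starts a
new stage, denoting by $\ell$ the largest size of a box in $\cL$.
\begin{enumerate}[(i)]
\item If at most $q$ boxes in $\cL$ have size $\ell$, he deletes all
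boxes of that size, and the stage ends at once.
\item Otherwise, using Lemma~\ref{lem}, he deletes at most $q$ boxes
of size $\ell$ so that the total size of the boxes left in $\cL$
belongs to $A$. Let $R$ be the set of unclaimed elements of the boxes
left in $\cL$. Enforcer plays outside $R$, and the stage ends as soon
as Avoider claims an element of $R$.
\end{enumerate}

In (ii), Observation~\ref{obs} allows Enforcer to stay outside $R$.
Moreover, $R$ is nonempty, since a box of size $\ell$ is left in
$\cL$. As the whole board is eventually claimed, Avoider must enter
$R$. Thus every stage is completed, and all the boxes in $\cL$ remain
dangerous.

Give a box of size $s$ the weight $(q+1)^{-s}$. By \eqref{eq:weight},
the total weight of $\cL$ is initially at least $1$. The deletions in
a stage of either type cost at most $q(q+1)^{-\ell}$. In a stage of
type (ii), Avoider then makes a step in a listed box of some size
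$s\le\ell$, which raises the weight by
\[
(q+1)^{-(s-1)}-(q+1)^{-s}=q(q+1)^{-s}\ge q(q+1)^{-\ell}.
\]
So only stages of type (i) can lose weight. Such a stage lowers the
largest size in $\cL$, and therefore occurs at most once for each
$\ell$. Hence after every stage the weight of $\cL$ is at least
\[
1-\sum_{\ell=1}^{k}q(q+1)^{-\ell}=(q+1)^{-k}>0,
\]
and $\cL$ is never empty. Every stage decreases the total size of the
listed boxes, so the process stops. At that point $\cL$ contains a
dangerous box of size $0$, and Enforcer has won.
\end{proof}

\noindent\textbf{Remark:} Neither proof depends on the value of $a$.
Both therefore remain valid if the first move of the game is
shortened, as is allowed in \cite[Theorem 2.3]{FKN}.

\section{The monotone rules}\label{sec:monotone}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Let $k$ be the largest size in $\cM$. Enforcer uses the strategy above
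from his first turn on; an opening move of Avoider cannot decrease the
weight. The only change is in (ii). He now deletes exactly $q$ boxes
of size $\ell$, and claims all the unclaimed elements outside the
listed boxes. There are at least $q\ell\ge q$ of them, so the move is
legal. The stage ends after Avoider's reply, which contains at least
one step in a listed box. The weight computation applies unchanged.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:E} does not specify $N$, but the proof in \cite{FKN}
gives explicit values. For $k>p$ it gives $(2(p+q+1))^k$, which is
larger than $(q+1)^k$. For $k\le p$ it gives $(q+1)(c+3)^{k-1}$, where
$c=\lceil q/p\rceil$, and this can be smaller than $(q+1)^k$. Our
strategy recovers that bound too if the stages are made longer, as
follows.

Let $k\le p$, use the weights $(c+1)^{-s}$, and in (ii) delete the
least possible number $j$ of boxes. If $j=0$, no weight is lost.
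Suppose that $j>0$. The set $A$ consists of blocks of $p\ge\ell$
consecutive integers, separated by gaps of $q$ integers. Hence
$j\le\lceil q/\ell\rceil$, and $|R|$ is among the $\ell$ largest
members of its block, so that $|R|,|R|-1,\ldots,|R|-(p-\ell)\in A$. By
Observation~\ref{obs}, Enforcer can prolong the stage until Avoider
has claimed $p-\ell+1$ elements of $R$, or has lost by claiming all of
$R$. Each of these steps adds at least $c(c+1)^{-\ell}$ to the weight.
Since $\ell(p-\ell+1)\ge p$, we have
$c(p-\ell+1)\ge\lceil q/\ell\rceil\ge j$, so again only stages of type
(i) lose weight. Consequently any number of boxes greater than
$q\sum_{\ell=1}^k(c+1)^{k-\ell}$ suffices, and one may take
\[
N=q(c+2)^{k-1}+1\le(q+1)(c+3)^{k-1}.
\]
We have not determined the least possible value of $N(p,q,k)$.

\end{document}
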